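# A short proof of the Burness–Thomas bound on involution fixity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a permutation group $T$, let $\mathrm{ifix}(T)$ be the largest number of points fixed by an involution of $T$.

**Theorem 1** (Burness–Thomas [BT, Theorem 1]). *Let $G$ be an almost simple primitive permutation group of degree $n$ whose socle $T$ is an exceptional group of Lie type over $\mathbb F_q$. Then either*

1. *$\mathrm{ifix}(T)>n^{1/3}$; or*
2. *$(T,n)=({}^2B_2(q),q^2+1)$ or $({}^2G_2(3)',9)$, and $\mathrm{ifix}(T)=1$.*

As in [BT], the groups $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are included. The exponent is best possible, since an involution of ${}^2G_2(q)$ fixes $q+1$ points in the action of degree $q^3+1$.

**Previous work.** Liebeck and Shalev [LSh] proved the bound $n^{1/6}$ for all almost simple primitive groups, with listed exceptions. Burness and Covato [BC] sharpened this for alternating and sporadic socles. The only proof of Theorem 1 that I know is the one in [BT]. It evaluates parabolic permutation characters, using Lübeck's computations of Green functions and Magma. It identifies the $T$-class of a chosen involution in each reductive maximal subgroup, and it runs through the candidate socles of the remaining almost simple maximal subgroups. That analysis also yields finer results, such as the list of cases with $\mathrm{ifix}(T)\le n^{4/9}$, which are not reproved here.

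**What is new.** We prove Theorem 1 for all $q$ by a different method.

* Parabolic actions are handled directly from the Bruhat decomposition. In odd characteristic, the exponent $1/3$ comes from the three involutions of a four-group.
* For the other actions we prove more: apart from $({}^2G_2(3)',9)$, the *average* number of fixed points of an involution exceeds $n^{1/3}$. The average depends only on the order of the point stabilizer and on how many involutions it has, so the fusion of involutions plays no role. Two short counting lemmas then do most of the work.

No characters, modules or new computer calculations are needed. Like [BT], the proof uses published results on maximal subgroups and involution classes, and hence the classification of finite simple groups. These results are stated in Section 4. We also use a generation theorem of Malle, Saxl and Weigel. No result of [BT] is used.

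**Notation.** Let $H$ be a point stabilizer in $T$, so $n=|T:H|$. Write $T=(Y_\sigma)'$, where $Y$ is a simple adjoint algebraic group of rank $r$ in characteristic $p$, and $\sigma$ is a Steinberg endomorphism. Call $H$ *parabolic* if it is the intersection of $T$ with a $\sigma$-stable parabolic subgroup of $Y$.

Put $d=|Y_\sigma:O^{p'}(Y_\sigma)|$. Thus $d=(3,q-\epsilon)$ for $E_6^\epsilon(q)$, $d=(2,q-1)$ for $E_7(q)$, and $d=1$ otherwise. We have $T=O^{p'}(Y_\sigma)$ except for the three *derived groups* $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$.

Put $Q=\sqrt q$ for the Suzuki and Ree groups and $Q=q$ otherwise, and let $u=Q/(Q-1)$. Let $X\le Y$ be a $\sigma$-stable connected reductive subgroup of rank $r$, with $N$ positive roots and semisimple rank $s$. Let $B=US$ be a $\sigma$-stable Borel subgroup of $X$, with $S$ a $\sigma$-stable maximal torus. The standard order formulae [Ca, §§2.9, 3.3] give
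$$|U_\sigma|=Q^N,\qquad |S_\sigma|\ge (Q-1)^r,\qquad |X_\sigma:B_\sigma|\le u^sQ^N. \tag{1}$$
The last bound holds because the index is at most $\sum_{w\in W(X)}Q^{\ell(w)}=\prod_{j=1}^s (Q^{d_j}-1)/(Q-1)$, where the $d_j$ are the degrees of $W(X)$.

## 2. Parabolic actions

Suppose that $H$ is parabolic. For ${}^2B_2(q)$ we have $n=q^2+1$, and each involution fixes one point. For ${}^2G_2(q)'$ we have $n=q^3+1$, and each involution fixes $q+1>n^{1/3}$ points. All other groups have twisted rank at least 2.

**Odd $q$.** A Cartan subgroup of $T$ contains a four-group $V=\{1,t_1,t_2,t_3\}$. The points are partitioned into at least two Bruhat cells. Each cell is a regular orbit of a $V$-invariant $p$-group $U_w$, through a point fixed by $V$. Hence $\mathrm{fix}(t_j)=\sum_w|C_{U_w}(t_j)|$.

By coprime action, $U_w$ is the product of the three subgroups $C_{U_w}(t_j)$ [Go, Theorem 5.3.16]. (This is the idea behind the Brauer–Wielandt formula.) Therefore
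$$n=\sum_w|U_w|\le\sum_w\prod_{j=1}^3|C_{U_w}(t_j)|<\prod_{j=1}^3\sum_w|C_{U_w}(t_j)|\le \mathrm{ifix}(T)^3 .$$

**Even $q$, types $F_4$, $E_6^\epsilon$, $E_7$, $E_8$.** The Levi subgroup omits one node of the twisted Dynkin diagram, or two nodes interchanged by a graph automorphism. So it contains an involution $t=x_\alpha(1)$ with $\alpha$ a $\sigma$-fixed long root.

Let $R$ be the set of roots in the unipotent radical of the opposite parabolic subgroup. The reflection in $\alpha$ preserves $R$, so at least half of the roots $\beta\in R$ satisfy $(\beta,\alpha)\ge0$. These roots form a closed $\sigma$-stable set, and their root subgroups commute with $t$ because $\alpha$ is long. They give a subgroup of $C_T(t)$ of order at least $q^{|R|/2}$ that meets $H$ trivially. Thus $\mathrm{fix}(t)\ge q^{|R|/2}$.

For the four types, $|R|$ is at least $15,16,27,57$ respectively, so $|R|>2r$. Applying (1) to $Y$ gives
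$$n\le 2^rq^{|R|}<q^{3|R|/2}\le\mathrm{fix}(t)^3 .$$

**Even $q$, types $G_2$, ${}^3D_4$, ${}^2F_4$.** Take $X=Y$. The relative root system has $2m$ positive directions, where $m=3,3,4$ respectively. The highest root lies in one of the two middle directions, and the corresponding root subgroup contains an involution $z\in Z(U_\sigma)$. It is a commutator or a square, so it lies in $T$ even when $q=2$.

One of the two Weyl group elements of length $m-1$ is a minimal coset representative for our maximal parabolic subgroup. Its inversions are the $m-1$ directions at one end, so $z$ fixes the base point of its cell. Since $z$ is central in $U_\sigma$, it fixes the whole cell. The cell has size at least $q^2,q^4,q^4$ respectively, while $n<2q^5,2q^{11},2q^{11}$. Hence $\mathrm{fix}(z)^3>n$.

This proves Theorem 1 for parabolic $H$.

## 3. Counting involutions

For a finite group $K$, let $i(K)$ be its number of involutions, and put
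$$\varphi(K)=|K|^2/i(K)^3,$$
with $\varphi(K)=\infty$ if $|K|$ is odd.

**Lemma 2.** *If $\varphi(H)<\varphi(T)$, then the average number of fixed points of an involution of $T$ exceeds $n^{1/3}$.*

*Proof.* Each point is fixed by $i(H)$ involutions, so the average is $f=n\,i(H)/i(T)$. Hence $f^3/n=\varphi(T)/\varphi(H)$. ∎

This count appears in [BT] for groups with a single class of involutions. We apply it to all groups.

**Lemma 3.** *Suppose that $F^*(K)=S_1\times\dots\times S_m$, with each $S_j$ non-abelian simple. Let $c$ be the order of the permutation group that $K$ induces on the factors. Then $\varphi(K)\le c|K|$.*

*Proof.* Every non-abelian finite simple group other than $U_3(3)$ is generated by three involutions [MSW]. Automorphisms act freely on generating triples, as P. Hall observed. So $|\mathrm{Aut}(S_j)|\le i(S_j)^3$. This also holds for $U_3(3)$, since $12096<63^3$. The kernel of the action on the factors embeds in $\prod_j\mathrm{Aut}(S_j)$. Hence $|K|/c\le\prod_j i(S_j)^3\le i(K)^3$. ∎

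For the next lemma we use the Tits lift $n_0$ of the longest Weyl group element of a connected reductive group. It does not depend on the choice of reduced word, so it is fixed by any Frobenius map that preserves the pinning. Its square is the central element $(2\rho^\vee)(-1)$, where $2\rho^\vee$ is the sum of the positive coroots [AH, §§2–3].

**Lemma 4.**

*(a) If $L$ is a simple classical group in characteristic $p$, then $i(L)\ge|L|_p$.*

*Now let $T=O^{p'}(Y_\sigma)$ and $H=N_T(X)$, with $X$ as in (1). Put $k=|N_{Y_\sigma}(X):X_\sigma|$.*

*(b) If $Y\ne E_6$, then $i(H)\ge|B_\sigma|/d$ and*
$$\varphi(H)\le \frac{d\,k^2u^{2s}Q^N}{(Q-1)^r}. \tag{2}$$

*(c) If $Y=E_6$ and $X$ has type $A_1A_5$, $D_5T_1$, $D_4T_2$ or $A_2^3$, then*
$$d^2\varphi(H)\le k^2(9/4)^{6-s}q^{N+12}. \tag{3}$$

*Proof.* Let $U$ and $U^-$ be the unipotent radicals of opposite $\sigma$-stable Borel subgroups of a reductive group. Suppose that a finite group $K$ contains $U_\sigma$ and a set $J$ of involutions that conjugate $U$ to $U^-$. For $t\in J$ and $x\in U_\sigma$, the involution $t^x$ conjugates $U$ to $(U^-)^x$. Since $N_U(U^-)=1$, the element $t^x$ determines $x$, and then $t$. Thus
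$$i(K)\ge|J|\,|U_\sigma|. \tag{4}$$

(a) Form $n_0$ in the simply connected group. Its image in $L$ is an involution, so (4) applies.

(b) We have $Y_\sigma=TS_\sigma$ [DL, 1.23], so $|H|=k|X_\sigma|/d$. The Weyl group of $Y$ contains $-1$. The corresponding coset of $S$ is $\sigma$-stable, so it contains a $\sigma$-fixed element $t$ by the Lang–Steinberg theorem.

All elements of this coset invert $S$, so they have the same square as the Tits lift. That square is trivial because $Y$ is adjoint. They also send every root to its negative, so they normalize $X$ and conjugate $U$ to $U^-$. (These involutions are used in [BT, §4.1] when $X$ is a torus.)

Apply (4) with $J=S_\sigma t\cap T$, which has size $|S_\sigma|/d$. This gives $i(H)\ge|B_\sigma|/d$. Hence $\varphi(H)\le dk^2|X_\sigma:B_\sigma|^2/|B_\sigma|$, and (2) follows from (1).

(c) The half-sum of the positive roots of $A_2$, $D_4$ or $D_5$ lies in its own root lattice. For $A_1A_5$, with $A_1$ given by the highest root, the half-sum is $3\alpha_1+\alpha_2+5\alpha_3+6\alpha_4+5\alpha_5+3\alpha_6$ in Bourbaki's labelling. So in each case $\rho^\vee$ for $X$ is a cocharacter of $S$, and the Tits lift in $X_\sigma$ is an involution. It lies in $T$ because $d$ is odd.

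Now (4) gives $i(H)\ge q^N$. Also $d|H|=k|X_\sigma|\le kq^{2N+s}(q+1)^{6-s}$. Since $q+1\le 3q/2$, we obtain (3). ∎

## 4. The known results that we use

### Orders and involution classes

Let $L=O^{p'}(Y_\sigma)\ne{}^2B_2(2)$. Its involution classes are given in [GLS, Table 4.5.1], [AS] and [LS3, Chapter 22].

In the first five rows of Table 1, the last column gives $i(L)$. In the last four rows it gives the order of the smallest involution centralizer in $Y_\sigma$; the other classes then contain fewer than $2q^{a-6}$ involutions in total. Where there are two entries, the first is for odd $q$ and the second for even $q$. We put $e=2D-3a$.

**Table 1.**

| Type | $D$ | $a$ | $e$ | $\lambda$ | Involution data |
|---|---|---|---|---|---|
| ${}^2B_2$ | 5 | 3 | 1 | $q$ | $(q^2+1)(q-1)$ |
| ${}^2G_2$ | 7 | 4 | 2 | $q^2$ | $q^2(q^2-q+1)$ |
| $G_2$ | 14 | 8 | 4 | $q^4/2$ | $q^4(q^4+q^2+1)$; $(q^2+1)(q^6-1)$ |
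| ${}^3D_4$ | 28 | 16 | 8 | $q^8/2$ | $q^8(q^8+q^4+1)$; $(q^8-1)(q^8+q^4+1)$ |
| ${}^2F_4$ | 26 | 14 | 10 | $q^{10}/7$ | $(q^6+1)(q^3+1)(q-1)(q^4+q^2+q+1)$ |
| $F_4$ | 52 | 28 | 20 | $q^{20}/7$ | $\lvert SL_2(q)\rvert\lvert Sp_6(q)\rvert$; $q^{18}\lvert SL_2(q)\rvert^2$ |
| $E_6^\epsilon$ | 78 | 40 | 36 | $q^{36}/(7d^2)$ | $\lvert SL_2(q)\rvert\lvert SL_6^\epsilon(q)\rvert$; $q^{27}\lvert SL_2(q)\rvert\lvert SL_3^\epsilon(q)\rvert$ |
| $E_7$ | 133 | 70 | 56 | $q^{56}/(7d^2)$ | $2\lvert SL_8^\pm(q)\rvert$ with $q\equiv\pm1 \pmod 4$; $q^{42}\lvert Sp_6(q)\rvert$ |
| $E_8$ | 248 | 128 | 112 | $q^{112}/7$ | $\lvert SO_{16}^+(q)\rvert$; $q^{84}\lvert Sp_8(q)\rvert$ |

These data and the order formulae give
$$|Y_\sigma|<q^D,\qquad \frac{3}{4d}\,q^a<i(L)<\frac32\,q^a. \tag{5}$$
The largest value of $i(L)/q^a$ is $1.452\ldots$, for $E_6(2)$.

If $T$ is not one of the three derived groups, then
$$\varphi(T)>\lambda. \tag{6}$$
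Indeed, in the first four rows $\varphi(T)$ is at least, respectively,
$$\frac{q^4}{(q^2+1)(q-1)},\quad \frac{(q^2-1)^2}{q^2-q+1},\quad \frac{(q^2-1)^4}{q^4+q^2+1},\quad \frac{(q^6-1)^2(q^2-1)^2}{q^8+q^4+1}.$$
In the other rows $|T|>0.7q^D/d$, and $0.7^2/1.5^3>1/7$.

### Maximal subgroups

**Proposition 5** (known). *If $H$ is not parabolic, then one of the following holds.*

* **(A)** *$H=N_T(X)$, with $X$ reductive of maximal rank and listed in Table 2 below.*
* **(B)** *$H$ is a subfield subgroup, or has type ${}^2G_2(q)<G_2(q)$, ${}^2F_4(q)<F_4(q)$ or ${}^2E_6(q^{1/2})<E_6(q)$. Here $O^{p'}(Y_\delta)\le H\le Y_\delta$ for a Steinberg endomorphism $\delta$, and $H\ne{}^2B_2(2)$.*
* **(C)** *$T$ is $F_4(q)$ with $q\ge3$, $E_6^\epsilon(q)$, $E_7(q)$ or $E_8(q)$, and either*
  * *$|H|^3<|T|$ and Lemma 3 applies to $H$ with $c\le2$; or*
  * *$H$ is an exotic local subgroup: $3^3.SL_3(3)<F_4(p)$ or $3^{3+3}.SL_3(3)<E_6^\epsilon(p)$ with $p\ge5$, or $5^3.SL_3(5)$ or $2^{5+10}.SL_5(2)$ in $E_8(q)$.*
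* **(D)** *$(T,H)$ belongs to one of the seven families in Table 3 below.*
* **(E)** *$(T,H)$ is one of the individual cases listed at the end of Section 5.*

*For the three derived groups, only (E) is needed.*

*Sources.* Complete lists are known for ${}^2B_2$, ${}^2G_2$, $G_2$ and ${}^3D_4$. They are due to Suzuki, Cooperstein and Kleidman, and are tabulated in [BHR, Chapter 8]. For ${}^2F_4$ see [Ma, Wi] and the correction in [Cr], and for $F_4(2)$ see [NW]. We place the maximal rank subgroups of $G_2(3)$, ${}^3D_4(2)$ and $F_4(2)$ under (E).

For the other groups we use the reduction theorem of Borovik and Liebeck–Seitz ([LS1, Theorem 2]; see also [LS2]), together with [LSS, Tables 5.1, 5.2] and [CLSS, Theorem 1]. If $H$ is not as in (A) or (B), there are two possibilities.

* $H$ is one of the exotic local subgroups above, or $U_3(2)\times G_2(2)<{}^2E_6(2)$, or has type $A_1F_4$ in $E_7(3)$ or $2^2\times D_4$ in $E_7(q)$.
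* $F^*(H)$ is a product of at most three non-abelian simple groups, no three of them isomorphic. In this case $c\le2$.

The cases with $|H|^3\ge|T|$ are listed in [AB, Theorems 5 and 7]. Under the second possibility, they have socle $F_4(q)$ or $PSp_8(q)$ in $E_6^\epsilon(q)$; $L_2(q)\times F_4(q)$ in $E_7(q)$; ${}^3D_4(2)$ in $F_4(3)$; or ${}^3D_4(2)$, $\Omega_7(3)$ or $Fi_{22}$ in ${}^2E_6(2)$. See [Cr] for the normalizers in types $F_4$ and $E_6^\epsilon$. All of these appear under (D) or (E).

## 5. Non-parabolic actions

We show that $\varphi(H)<\varphi(T)$ in every case of Proposition 5 except $({}^2G_2(3)',9)$. In cases (A)–(D) it suffices, by (6), to show that $\varphi(H)\le\lambda$.

### Case (A)

Table 2 lists the types of $X$, with an upper bound for $k$ in brackets. Only the root system of $X$ matters, so all its twisted forms are covered together.

**Table 2.**

| $T$ | $X$ $[k]$ | $\varphi(H)\le$ |
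|---|---|---|
| ${}^2B_2(q)$, $q\ge8$ | tori [4] | $5$ |
| ${}^2G_2(q)$, $q\ge27$ | $A_1^2$ [1]; tori [6] | $4$ |
| $G_2(q)$, $q\ge4$ | $A_1^2$ [1]; $A_2$ [2]; tori [12] | $23q$ |
| ${}^3D_4(q)$, $q\ge3$ | $A_1^4$ [1]; $A_2T_2$ [2]; tori [24] | $130$ |
| ${}^2F_4(q)$, $q\ge8$ | $A_2^2$, $B_2^2$ [2]; tori [96] | $q^6$ |
| $F_4(q)$, $q\ge3$ | $B_4$, $C_4$, $A_1C_3$ [1]; $A_2^2$, $B_2^2$ [2]; $D_4$ [6]; tori [1152] | $2q^{16}$ |
| $E_6^\epsilon(q)$ | $A_1A_5$, $D_5T_1$ [1]; $D_4T_2$, $A_2^3$ [6]; tori (see below) | $9q^{32}/(4d^2)$ |
| $E_7(q)$ | $A_1D_6$ [1]; $A_7$, $A_2A_5$, $E_6T_1$ [2]; $A_1^3D_4$ [6]; $A_1^7$ [168]; tori $[2^{22}]$ | $dq^{50}$ |
| $E_8(q)$ | $A_1E_7$, $D_8$ [1]; $A_8$, $A_2E_6$ [2]; $A_4^2$, $D_4^2$, $A_2^4$, $A_1^8$ [1344]; tori $[2^{30}]$ | $q^{80}$ |

For $Y\ne E_6$, the last column comes from substituting into (2), noting that $u$ decreases as $q$ grows. For example, $A_2<G_2$ gives $4u^6q\le4(4/3)^6q<23q$. For $E_7$ and $E_8$, the weaker bound $dk^2q^{N+2s}$ is enough.

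For $Y=E_6$ and $X$ not a torus, use (3); the largest bound comes from $D_5T_1$. The torus normalizers in $Y_\sigma$ are
$$(q-\epsilon)^6.W(E_6)\qquad\text{and}\qquad (q^2+\epsilon q+1)^3.3^{1+2}.SL_2(3).$$
All their involutions lie in $T$, since $d$ is odd. Recall also that involutions lift over a normal subgroup of odd order.

* The first group has at least 63 involutions. They come from the torus if $q$ is odd, and from the 891 involutions of $W(E_6)$ if $q$ is even. So $d^2\varphi(H)\le51840^2(q+1)^{12}/63^3$.
* The second group has at least 9 involutions, coming from $3^{1+2}.SL_2(3)$. So $d^2\varphi(H)\le648^2(q^2+q+1)^6/9^3$.

Both bounds are less than $2^{21}q^{12}\le2q^{32}$, which completes the table. In every row, the last entry is at most $\lambda$.

### Case (B)

Let $q_0,d_0,e_0$ be the parameters of $Y_\delta$. In each case $q_0^{e_0}\le q^{e/2}$. Applying (5) to $Y_\delta$ gives
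$$\varphi(H)<3d_0^3q^{e/2}\le\lambda .$$
For the last inequality, note that $d_0=1$ outside types $E_6$ and $E_7$, that $q\ge3$ for $G_2(q)$, and that $q\ge512$ for ${}^2B_2(q)$.

### Case (C)

We have $\varphi(H)<2|T|^{1/3}$. In the first subcase this follows from Lemma 3. In the second, $|H|$ is even and $|H|^6<|T|$, so $\varphi(H)\le|H|^2<|T|^{1/3}$.

It remains to check that $2q^{D/3}\le\lambda$. For $F_4$ this says $14\le q^{8/3}$, which holds for $q\ge3$. For the other types it follows from $14d^2\le126<q^{10}$.

### Case (D)

The bounds on $i(H)$ in Table 3 come from Lemma 4(a) and (5). In every row, the last entry is at most $\lambda$.

**Table 3.**

| $T$ | $H$ | $\lvert H\rvert<$ | $i(H)\ge$ | $\varphi(H)<$ |
|---|---|---|---|---|
| $G_2(q)$ | $PGL_2(q)$, $p\ge7$ | $q^3$ | $q$ | $q^3$ |
| ${}^3D_4(q)$ | $PGL_3^\pm(q)$, $q>2$ | $q^8$ | $q^3$ | $q^7$ |
| ${}^3D_4(q)$ | $G_2(q)$ | $q^{14}$ | $\frac34q^8$ | $3q^4$ |
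| $E_6^\epsilon(q)$ | $PSp_8(q).2$, $q$ odd | $q^{36}$ | $q^{16}$ | $q^{24}$ |
| $E_6^\epsilon(q)$ | $F_4(q)$ | $q^{52}$ | $\frac34q^{28}$ | $3q^{20}$ |
| $E_7(q)$ | type $A_1F_4$ | $q^{55}$ | $\frac34q^{28}$ | $3q^{26}$ |
| $E_7(q)$ | $T\cap(2^2\times P\Omega_8^+(q).2^2).S_3$, $q$ odd | $24q^{28}$ | $q^{12}$ | $576q^{20}$ |

### Case (E)

Below, a pair $(x,y)$ means that $|H|\le x$ and $i(H)\ge y$, so that $\varphi(H)\le x^2/y^3$. With one exception, each $y$ comes from class sizes in the Atlas [At], from the bound $|B_\sigma|$ of Lemma 4(b), or from the conjugates of one involution under a normal subgroup of odd order.

The exception is $2^3{\cdot}L_3(2)$. It contains a Sylow 2-subgroup of $G_2(3)$, hence $Q_8\circ Q_8$, and so it has an involution outside $2^3$. It therefore has $7+21\cdot4=91$ involutions.

**1. $T={}^2G_2(3)'\cong L_2(8)$.** Here $\varphi(T)=64/63$. If $H=D_{14}$, then $\varphi(H)=4/7$. Otherwise $H=2^3{:}7$, so $n=9$ and each involution fixes one point. This is the second exception in Theorem 1.

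**2. $T=G_2(2)'$, ${}^2F_4(2)'$ or ${}^3D_4(2)$.** These groups have $63$, $13455$ and $69615$ involutions, and in each case $\varphi(T)>128$. Each subgroup below has $\varphi(H)<93$.

* In $G_2(2)'$: $L_2(7)$ $(168,21)$; $3^{1+2}{:}8$ $(216,9)$.
* In ${}^2F_4(2)'$: $L_3(3){:}2$ $(11232,351)$; $L_2(25)$ $(7800,325)$; $A_6.2^2$ $(1440,45)$; $5^2{:}4A_4$ $(1200,25)$; $3^{1+2}{:}D_8$ $(216,9)$; $13{:}6$ $(78,13)$.
* In ${}^3D_4(2)$: $S_3\times L_2(8)$ $(3024,112)$; $(7\times L_2(7)){:}2$ $(2352,56)$; $3^{1+2}{:}2S_4$ $(1296,72)$; $7^2{:}2A_4$ $(1176,49)$; $3^2{:}2A_4$ $(216,9)$; $13{:}4$ $(52,13)$.

**3. $T=G_2(q)$ with $q\ge3$, or $T={}^2F_4(8)$.** Here $\varphi(T)>40$ by (6). Each subgroup below has $\varphi(H)<17$.

* In $G_2(q)$, for suitable $q$: $SO_4^+(3)$ $(576,36)$; $L_3(3){:}2$ $(11232,351)$; $U_3(3){:}2$ $(12096,315)$; $2^3{\cdot}L_3(2)$ $(1344,91)$; $L_2(8)$ $(504,63)$; $L_2(13)$ $(1092,91)$; $J_1$ $(175560,1463)$; $J_2$ $(604800,2835)$.
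* In ${}^2F_4(8)$: $PGL_2(13)$ $(2184,169)$.

**4. $T=F_4(2)$, $F_4(3)$ or ${}^2E_6(2)$.** Here $\varphi(T)>2^{17}$ by (6). Each subgroup below has $\varphi(H)\le2^{17}$.

* In all three groups: ${}^3D_4(2){:}3$ $(2^{30},2^{16})$.
* In $F_4(2)$: $Sp_8(2)$ $(2^{36},2^{19})$; $\Omega_8^+(2){:}S_3$ $(2^{30},2^{16})$; $L_4(3).2$ $(2^{24},2^{11})$; $Sp_4(4){:}2$ $(2^{21},2^{11})$; $Sp_4(2)\wr2$ $(2^{20},2^8)$; the two subgroups of type $A_2^2$ $(2^{17},2^6)$; $7^2{:}(3\times2A_4)$ $(2^{12},2^5)$.
* In ${}^2E_6(2)$: $U_3(2)\times G_2(2)$ $(2^{20},2^8)$; $\Omega_7(3)$ $(2^{33},2^{18})$; $Fi_{22}$ $(2^{46},2^{25})$.

By Lemma 2, in every non-parabolic action other than $({}^2G_2(3)',9)$, the average number of fixed points of an involution exceeds $n^{1/3}$. Together with Section 2, this proves Theorem 1. ∎

## References

[AB] S. H. Alavi and T. C. Burness, *Large subgroups of simple groups*, J. Algebra 421 (2015); arXiv:1311.6733.

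[AH] J. Adams and X. He, *Lifting of elements of Weyl groups*, J. Algebra 485 (2017); arXiv:1608.00510.

[AS] M. Aschbacher and G. M. Seitz, *Involutions in Chevalley groups over fields of even order*, Nagoya Math. J. 63 (1976).

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[BC] T. C. Burness and E. Covato, *On the involution fixity of simple groups*, arXiv:2007.01354.

[BHR] J. N. Bray, D. F. Holt and C. M. Roney-Dougal, *The Maximal Subgroups of the Low-Dimensional Finite Classical Groups*, Cambridge, 2013.

[BT] T. C. Burness and A. R. Thomas, *On the involution fixity of exceptional groups of Lie type*, Internat. J. Algebra Comput. 28 (2018); arXiv:1707.03562.

[Ca] R. W. Carter, *Finite Groups of Lie Type*, Wiley, 1985.

[CLSS] A. M. Cohen, M. W. Liebeck, J. Saxl and G. M. Seitz, *The local maximal subgroups of exceptional groups of Lie type, finite and algebraic*, Proc. London Math. Soc. 64 (1992).

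[Cr] D. A. Craven, *The maximal subgroups of the exceptional groups $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$ and related almost simple groups*, Invent. Math. (2023); arXiv:2103.04869.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

[Go] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[LS1] M. W. Liebeck and G. M. Seitz, *Maximal subgroups of exceptional groups of Lie type, finite and algebraic*, Geom. Dedicata (1990), 353–387.

[LS2] M. W. Liebeck and G. M. Seitz, *A survey of maximal subgroups of exceptional groups of Lie type*, in Groups, Combinatorics & Geometry (Durham, 2001), World Scientific, 2003.

[LS3] M. W. Liebeck and G. M. Seitz, *Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras*, AMS, 2012.

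[LSh] M. W. Liebeck and A. Shalev, *On fixed points of elements in primitive permutation groups*, J. Algebra 421 (2015).

[LSS] M. W. Liebeck, J. Saxl and G. M. Seitz, *Subgroups of maximal rank in finite exceptional groups of Lie type*, Proc. London Math. Soc. 65 (1992).

[Ma] G. Malle, *The maximal subgroups of ${}^2F_4(q^2)$*, J. Algebra 139 (1991).

[MSW] G. Malle, J. Saxl and T. Weigel, *Generation of classical groups*, Geom. Dedicata 49 (1994).

[NW] S. P. Norton and R. A. Wilson, *The maximal subgroups of $F_4(2)$ and its automorphism group*, Comm. Algebra 17 (1989).

[Wi] R. A. Wilson, *The geometry and maximal subgroups of the simple groups of A. Rudvalis and J. Tits*, Proc. London Math. Soc. 48 (1984).
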